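# Rewriting reversible circuits with applications to finite axiomatizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic theory of circuits asks for equations from which every equivalence between circuits follows. We determine when finitely many equations suffice for reversible circuits without ancillas, a question going back to Lafont. For a universal set of gates over $q$ letters, they suffice if and only if $q$ is odd. In the Boolean case, the equations on at most nine wires present the double cover of the group of even permutations, and exactly one more equation is needed for each larger number of wires. The obstruction extends to Fredkin and Toffoli–Hadamard circuits. We then use rewriting in precategories, introduced by Forest and Mimram, to show that there is no finite convergent Gray presentation over any alphabet, nor for Clifford+T circuits.

## Introduction

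Circuits are usually optimized and compared by local replacements: a few gates are exchanged for others which compute the same function. A list of replacements is *complete* when it relates any two circuits computing the same function. For reversible circuits, finitely many gates generate all even permutations on any number of wires. It is then natural to ask: do finitely many equations generate all the relations between these gates?

Lafont [20] formulated this as the search for a presentation of a monoidal category. He treated permutations of wires and linear circuits, and left the reversible and quantum cases open. Iwama, Kambayashi and Yamashita [18] gave an infinite complete family of rules for a restricted class of circuits. Cockett and Comfort [10] found a finite complete theory for Toffoli circuits in which ancillary bits can be created and removed. Without ancillas, completeness was obtained by Feng and Li [13], see also [14], using rule schemas for gates with arbitrarily many controls. On the quantum side, Toffoli–Hadamard circuits have been axiomatized on three qubits [1], and Clément [8] has axiomatized real Clifford+CH circuits, with one equation for each number of qubits. Clément, Delorme and Perdrix [9] proved that equations of unbounded width are necessary in the presence of arbitrary phase gates. To our knowledge, it was not known whether they are necessary for any of the finite gate sets above.

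One may hope for more than completeness, namely for a convergent rewriting system, which computes normal forms. For monoids, Squier [24] found homological obstructions to the existence of a finite one. His argument does not carry over to monoidal categories, where finitely many rules can have infinitely many critical branchings [17, 20]. Forest and Mimram [15] remove this difficulty by working in *precategories*. There, a diagram is a word of gates, the interchange law is one more rewriting rule, and critical branchings are finite in number again. They use this to prove coherence theorems. We use it to constrain what can be presented. Once circuits are words, every rule involves a bounded number of wires, interchange included, and so does every critical branching. On the other hand, an idle wire multiplies a circuit's matrix into $q$ copies, which kills certain torsion invariants.

After recalling this setting (Section 1), we settle the existence of finite presentations in Section 2. For a universal reversible gate set, there is one exactly when $q$ is odd (Corollary 2.6). For even $q$, the obstruction is a sign, obtained by lifting circuits to the spin group (Theorem 2.1), and it is the only obstruction (Theorem 2.5). In Section 3, we show that convergence forces the homology of the circuit groups to come from boundedly many wires, and that this fails for every $q$ (Theorem 3.5). Section 4 applies these results to Boolean circuits, to other alphabets and to quantum circuits.

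## 1 Circuits

We first define circuits as words (Section 1.1) and their equational theories (Section 1.2). We then recall the notion of presentation used for rewriting (Section 1.3).

### 1.1 Gates and circuits

Fix an alphabet $A=\{0,\dots,q-1\}$ with $q\ge2$, and write $[n]=\{1,\dots,n\}$. A *gate* of arity $m\ge1$ is an invertible complex matrix with rows and columns indexed by $A^m$. It is *reversible* when it is a permutation matrix. A *gate set* is a finite set of gates, and $r$ always denotes its largest arity.

A *located gate* on $n$ wires is a gate together with a tuple of distinct wires of $[n]$ to which it is applied. It acts as the identity on the other wires. A *circuit* $u$ is a word of located gates, and $[\![u]\!]$ is the product of their matrices. The empty circuit is written $1$. A circuit is *on* $S\subseteq[n]$ when its gates only touch wires of $S$. Wires are never created or discarded.

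We write $G_n$ for the monoid of matrices of circuits on $n$ wires. These are the endomorphism monoids of a monoidal category $\mathbf G$ whose objects are the natural numbers. A set of reversible gates is *universal* when $G_m$ contains the alternating group $\mathrm{Alt}(A^m)$ for all large $m$. Universal gate sets exist over every alphabet [6].

### 1.2 Equational theories

An equation $u=v$ between circuits is *sound* when $[\![u]\!]=[\![v]\!]$. Its *width* is the number of wires touched by $u$ or $v$. It is applied by renaming its wires injectively and replacing one side by the other inside a word. A *theory* is a set of sound equations. It is *complete* when, for every $n$, any two circuits on $n$ wires with the same matrix are related by such replacements within $n$ wires.

The interchange law, which commutes two gates on disjoint wires, consists of finitely many equations of width at most $2r$. When the swap of two wires is a gate, the laws of symmetry also amount to finitely many equations, and each located gate is a conjugate by swaps of a gate on consecutive wires. In that case, a finite complete theory exists exactly when $\mathbf G$ is finitely presented as a monoidal category, as in [20].

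### 1.3 Gray presentations

We specialize the definitions of [15] to our situation. In the free 2-precategory on one wire and a gate set, the 2-cells $n\Rightarrow n$ are the words of gates located on consecutive wires, with no identification. A *finite Gray presentation* has two kinds of rules:

- finitely many *operational* rules, each of which can be placed on any interval of wires of the right length;
- the *interchangers* $ab\to ba$, where the wires of $a$ are to the left of those of $b$.

It *presents* $\mathbf G$ when, for each $n$, the words on $n$ wires modulo these rules form $G_n$. We call it *convergent* when the rules are terminating and confluent for each $n$.

Zigzags of rewriting steps are the 3-cells of a Gray category, once they are taken modulo two families of relations. The *independence* relations commute steps on disjoint factors of a word. The *naturality* relations state that a rule may be applied either before or after a gate is moved past it by interchangers.

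We will use the following case of the coherence theorem of [15]: *parallel zigzags made only of interchangers are equal.* Indeed, since gates have positive arity, it is shown there that interchangers terminate and have no critical branching among themselves.

## 2 Presentations

We first construct an invariant which equations on fewer than $n$ wires cannot change (Section 2.1). We then show that narrow equations determine controlled gates up to a sign (Section 2.2), and deduce that there is no other invariant (Section 2.3).

### 2.1 The spin of a circuit

When $q$ is even, a gate with an idle wire is an even permutation. This is the classical obstruction to generating all permutations. The following result is its analogue for relations. Lifting the semantics along a covering is also the principle behind [9], where the phase of the determinant is lifted. By a *double transposition* we mean a product of two disjoint transpositions of $A^n$.

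**Theorem 2.1.** *Suppose that $q$ is even, that the gates are real orthogonal matrices, and that $n\ge r+3$. There is a monoid morphism $\sigma$ from circuits on $n$ wires to $\mathrm{Spin}(q^n)$ which lifts $[\![-]\!]$ and is invariant under all sound equations of width less than $n$. If $[\![u]\!]$ is a double transposition, then $\sigma(uu)=-1$. In particular, $uu=1$ does not follow from these equations.*

*Proof.* Let $S\subset[n]$ have $n-1$ elements. Adding the idle wire gives a continuous morphism $\mathrm{SO}(q^{n-1})\to\mathrm{SO}(q^n)$. Up to reordering the basis, it sends $U$ to $\mathrm{diag}(U,\dots,U)$, with $q$ blocks. On fundamental groups it is multiplication by $q$ on $\mathbb Z/2$, which is zero. It therefore has a unique lift to a continuous morphism
$$\lambda_S:\mathrm{SO}(q^{n-1})\to\mathrm{Spin}(q^n).$$

For a located gate $a$, choose such an $S$ containing its wires and put $\sigma(a)=\lambda_S(a)$. If $S'$ is another choice, then $S\cap S'$ has $n-2>r$ elements. Since $q$ is even, $a$ has determinant $1$ as a matrix on these wires. The morphisms $\lambda_S$ and $\lambda_{S'}$ agree on the connected group $\mathrm{SO}(q^{n-2})$, so $\sigma(a)$ is well defined.

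Extend $\sigma$ multiplicatively. For a circuit $v$ on $S$, the element $\sigma(v)$ is the image under $\lambda_S$ of the matrix of $v$. This gives the invariance. Finally, a double transposition is a rotation by $\pi$ in a plane, and both its lifts to the spin group have square $-1$. ∎

### 2.2 Controlled gates

Until the end of Section 2, we fix a universal reversible gate set, over any alphabet. Choose $d\ge\max(4,r+2)$ such that $G_m\supseteq\mathrm{Alt}(A^m)$ for all $m\ge d$, and put
$$w=d+4.$$
Fix $n>w$. Let $C_n$ be the monoid of circuits on $n$ wires modulo all sound equations of width at most $w$. It is a group, since gates have finite order.

A *target* is a set $B$ of $d$ or $d+1$ wires. Fix one, and put $P=\mathrm{Alt}(A^B)$ and $D=[n]\setminus B$. Let $\alpha$ assign values to at most two wires of $D$. For $g\in P$, consider the permutation which applies $g$ when $\alpha$ holds and does nothing otherwise. It is computed by a circuit on $B\cup\mathrm{dom}\,\alpha$, and we write $c_\alpha(g)\in C_n$ for its class. Since $|B|+3\le w$, every sound identity between such elements which involves at most three wires of $D$ holds in $C_n$. In particular, each $c_\alpha$ is a well-defined morphism.

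Let $L_B\subseteq C_n$ be generated by the groups $c_\alpha(P)$. It is perfect, because $P$ is. Each of its elements acts on $A^B$ by a permutation depending on the values of the wires of $D$, which defines a morphism
$$\mathrm{ev}=(\mathrm{ev}_\beta)_{\beta\in A^D}:L_B\to P^{A^D}.$$
As in [3, 4], the commutator of two controlled permutations is controlled by the conjunction of their conditions. Since $P$ is perfect, it follows that $\mathrm{ev}$ is surjective, and that $L_B$ is already generated by the groups $c_{k=b}(P)$ with a single control.

Although the equations only see three controls at a time, they almost determine this group:

**Lemma 2.2.** *The kernel of $\mathrm{ev}$ is central in $L_B$.*

*Proof.* For $j\in D$ and $a\in A$, let $L_{j,a}$ be generated by the groups $c_\alpha(P)$ with $\alpha(j)=a$. For fixed $j$, these subgroups commute with each other: two generators with different values of $a$ have incompatible conditions and involve at most three controls. They also generate $L_B$, since for $k\ne j$
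$$c_{k=b}(g)=\prod_{a\in A}c_{k=b,\,j=a}(g).$$

Let $\bar L$ be the quotient of $L_B$ by its centre. As $L_B$ is perfect, $\bar L$ has trivial centre, by Grün's lemma. So, for each $j$, it is the direct product of the images of the $L_{j,a}$. Write $e_{j,a}:\bar L\to\bar L$ for the projections.

These projections commute with each other. Indeed, each factor of one decomposition is the centralizer of the other factors of that decomposition, and the projections of a direct product preserve every centralizer. For $\beta\in A^D$, let $e_\beta$ be the composite of the $e_{j,\beta(j)}$ for $j\in D$. Then $x=\prod_\beta e_\beta(x)$ for all $x\in\bar L$.

From $c_\varnothing(g)=\prod_b c_{k=b}(g)$, we see that $e_\beta(c_{k=b}(g))$ equals $e_\beta(c_\varnothing(g))$ if $b=\beta(k)$, and $1$ otherwise. Thus
$$e_\beta(x)=e_\beta\bigl(c_\varnothing(\mathrm{ev}_\beta\,x)\bigr)$$
holds for generators, and hence for all $x\in L_B$. If $\mathrm{ev}(x)=1$, the image of $x$ in $\bar L$ is therefore trivial. ∎

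We recall some facts on central extensions. Two morphisms from a perfect group to a central extension are equal if they agree in the quotient. For $|Y|\ge8$, the universal central extension $\widetilde{\mathrm{Alt}}(Y)$ of $\mathrm{Alt}(Y)$ has a kernel of order two, generated by the square $\zeta$ of any lift of a double transposition [22].

A *subcube* of $A^n$ is obtained by fixing the values of some wires. The other wires are *free*, and their number is its dimension. Let $Y$ be a subcube whose set of free wires is a target $B$. Then $\mathrm{Alt}(Y)$ is a factor of $P^{A^D}$. By Lemma 2.2, its inclusion lifts to a unique morphism
$$\varphi_Y:\widetilde{\mathrm{Alt}}(Y)\to L_B.$$
These morphisms fit together as follows:

**Lemma 2.3.**

1. *If $Y\ne Y'$ have the same free wires, the images of $\varphi_Y$ and $\varphi_{Y'}$ commute.*
2. *If $\tilde g$ lifts $g\in P$, then $c_\varnothing(g)=\prod_Y\varphi_Y(\tilde g)$, where $Y$ ranges over the subcubes with free wires $B$.*
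3. *If $Y\subset Y'$ have dimensions $d$ and $d+1$, then $\varphi_Y$ is the restriction of $\varphi_{Y'}$.*
4. *The element $z=\varphi_Y(\zeta)$ does not depend on $Y$. It is central in $C_n$, and it is trivial if $q$ is odd.*

*Proof.* (1) The commutators lie in the central kernel of $\mathrm{ev}$. They are thus multiplicative in each variable, and vanish because the groups are perfect.

(2) By (1), both sides are morphisms of $\tilde g$, and they lift the same morphism to $P^{A^D}$.

(3) Let $B\subset B'$ be the two targets. A generator $c_{k=b}(g)$ of $L_B$ is, for the target $B'$, a permutation with at most one control. So $L_B\subseteq L_{B'}$, and we conclude by uniqueness of lifts to $L_{B'}$.

(4) Any two subcubes of dimension $d$ are linked by a chain in which consecutive ones lie in a common subcube of dimension $d+1$. So $z$ is independent of $Y$, by (3). Applying (2) to $\zeta$ gives $z^{q^{n-d}}=1$. Since $z^2=1$, we get $z=1$ for odd $q$. For even $q$, each located gate is an even permutation on any target $B$ containing its wires. It thus lies in $L_B$, and commutes with $z$ by Lemma 2.2. ∎

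### 2.3 Completeness

It remains to assemble the subcubes. We use the following form of the local presentation of alternating groups [25], in which only commutations and bounded overlaps have to be checked:

**Lemma 2.4.** *Let $N\ge5$, let $K$ be a group generated by $s_1,\dots,s_{N-2}$, and let $\pi:K\to\mathrm{Alt}(N)$ be a morphism sending $s_i$ to the cycle $(i\ \ i{+}1\ \ i{+}2)$. Suppose that $s_i$ and $s_j$ commute when $|i-j|\ge3$, and that $\pi$ is injective on each $\langle s_i,s_{i+1},s_{i+2}\rangle$. Then $\pi$ is an isomorphism.*

*Proof.* See Appendix A. ∎

We can now determine exactly what narrow equations prove:

**Theorem 2.5.** *Let $n>w$. If $q$ is odd, then $C_n\to G_n$ is an isomorphism. If $q$ is even, then $G_n=\mathrm{Alt}(A^n)$ and $C_n\cong\widetilde{\mathrm{Alt}}(A^n)$. In that case the kernel is generated by $uu$, for any circuit $u$ computing a double transposition.*

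*Proof.* Put $\bar C=C_n/\langle z\rangle$. We show that $\bar C\to G_n$ is injective.

Each $\varphi_Y$ induces a morphism $\mathrm{Alt}(Y)\to\bar C$ which is a section of the semantics. For an even permutation $g$ supported in a subcube $Y$ of dimension $d$, put $\varphi(g)=\varphi_Y(g)$. This is independent of $Y$: we can pass between two choices by exchanging one free wire at a time, always containing the support of $g$, and apply Lemma 2.3(3).

*A copy of the alternating group.* Cut $A^n$ into the blocks $X_x=A^2\times\{x\}$, for $x\in A^{n-2}$. Call two words *adjacent* when they differ in one letter. Order $A^{n-2}$ by the reflected Gray code. It lists the words ending in $0$, then those ending in $1$, and so on, each group being listed recursively in alternating directions. Consecutive words are adjacent. Number the points of $A^n$ block after block, and put
$$s_i=\varphi\bigl((i\ \ i{+}1\ \ i{+}2)\bigr).$$

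Blocks have at least four points. So five consecutive points lie in two consecutive blocks, and hence in a subcube of dimension $3$. This gives the injectivity hypothesis of Lemma 2.4. Since $d\ge4$, two disjoint triples of consecutive points lie in subcubes $Y,Y'$ of dimension $d$ with the same free wires. The corresponding $s_i$ and $s_j$ commute: if $Y=Y'$ because $\varphi_Y$ is a morphism, and otherwise by Lemma 2.3(1). Hence the subgroup $K\subseteq\bar C$ generated by the $s_i$ maps isomorphically onto $\mathrm{Alt}(A^n)$.

*Adjacent blocks.* Call an adjacent pair $x,y$ *good* if $\varphi(\mathrm{Alt}(X_x\cup X_y))\subseteq K$. Consecutive pairs are good. An adjacent pair is also good if it is joined by a path of good pairs inside a two-dimensional subcube of $A^{n-2}$. Indeed, the overlapping alternating groups along the path generate the alternating group of their union, and all of them lie in the domain of a single $\varphi_Y$.

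We show by induction on $m$ that all adjacent pairs are good inside each slice where only the first $m$ letters vary. Such a slice is the union of $q$ smaller ones, indexed by $a\in A$, to which the induction hypothesis applies. For each $a<q-1$, the code provides a good pair $(x,a),(x,a+1)$. If $x'$ is adjacent to $x$, the path
$$(x',a),\ (x,a),\ (x,a+1),\ (x',a+1)$$
shows that $(x',a),(x',a+1)$ is good. By connectedness this holds for every $x'$. Paths along the $m$-th letter give the remaining pairs.

*The gates.* Let $B$ be a target of size $d$ containing the wires $1$ and $2$. Every subcube $Y$ with free wires $B$ is a connected union of blocks, so $\varphi_Y(\mathrm{Alt}(Y))\subseteq K$. By Lemma 2.3(2), $K$ contains every circuit on $B$ which is even on $A^B$. Since $d\ge r+2$, each located gate is on such a $B$. If $q$ is even, or if all gates are even, this gives $\bar C=K$.

Otherwise, $q$ is odd, parity does not depend on idle wires, and $\bar C$ is generated by the odd circuits on these targets. Fix one of them, say $t$, and note that $t^2\in K$. Two targets which differ in one wire share an odd located gate. By chaining targets, all these odd circuits lie in $tK\cap Kt$. The product of any two of them is then in $KttK=K$. So $K$ contains all even elements of $\bar C$, and injectivity follows again.

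The kernel of $C_n\to G_n$ is thus $\langle z\rangle$, which settles the odd case. Let $q$ be even. Double transpositions are conjugate in $\mathrm{Alt}(A^n)$, and $z$ is central with $z^2=1$. So $uu=z$ for every $u$ as in the statement. Theorem 2.1 gives $z\ne1$. The extension is then a non-split double cover. ∎

**Corollary 2.6.** *A universal reversible gate set has a finite complete theory if and only if $q$ is odd. For even $q$, there is a finite theory $E$ with the following properties.*

1. *For each $n>w$, choose a circuit $u_n$ computing a double transposition of $A^n$. Then $E$ together with the equations $u_nu_n=1$ is complete, and none of the added equations can be omitted.*
2. *Two circuits with the same matrix become equal modulo $E$ after one idle wire is added.*

*Proof.* The group $G_w$ is finite. Choose a circuit $v_g$ on $w$ wires for each $g\in G_w$, with $v_1$ empty. Let $E$ consist of the equations $v_ga=v_{g[\![a]\!]}$, for all $g$ and all located gates $a$ on $w$ wires. On $n\ge w$ wires, these imply all sound equations of width at most $w$. Add the analogous equations for each $G_m$ with $m<w$.

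By Theorem 2.5, $E$ is complete for odd $q$, and the theory in (1) is complete for even $q$. Theorem 2.1 shows that $u_nu_n=1$ needs an equation of width $n$. This proves the rest of (1), and excludes every finite theory.

For (2), only the case $n+1>w$ needs an argument. On $n+1$ wires, the two circuits differ by $1$ or $z$. They are related by a sound equation of width at most $n$, so they have the same spin. Since $\sigma(z)=-1$, they are equal. ∎

## 3 Rewriting

We now return to arbitrary gate sets and ask for convergent presentations. We isolate the locality which Gray presentations have (Section 3.1), turn it into a property of resolutions (Section 3.2), and show that this property fails (Section 3.3).

### 3.1 Local rewriting systems

A *local rewriting system* of width $w$ on $n$ wires consists of a set $\Sigma$ of located gates and a set $R$ of sound rules $\ell\to\ell'$ between words over $\Sigma$. Each letter and each rule has a *scope*, which is a set of at most $w$ wires. The scope of a letter is its set of wires. The scope of a rule contains all the wires touched by its two sides.

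For $S\subseteq[n]$, let $\Sigma_S$ and $R_S$ consist of the letters and rules with scope contained in $S$. The system is *convergent* when $R$ terminates and every $(\Sigma_S,R_S)$ is confluent.

If no rule introduces a wire absent from its left-hand side, we can take the wires of that side as its scope, and this is ordinary convergence. Interchangers may then be oriented in any way. The definition also covers rules which use idle wires:

**Lemma 3.1.** *A finite convergent Gray presentation gives, for each $n$, a convergent local rewriting system whose width does not depend on $n$.*

*Proof.* The scope of an operational rule is the interval on which it is placed. The scope of an interchanger is the set of wires of its two gates, however far apart they are. By Newman's lemma, it is enough to join overlapping steps of $R_S$. Call the maximal intervals of $S$ its *components*.

If all the letters involved lie in one component, we use confluence of the presentation on that interval. Otherwise, one step is an interchanger $ab\to ba$ across two components. If the other is a different interchanger, the overlap has three letters, and both sides reduce to the reversed word. If the other is an operational rule $\ell\to\ell'$, it lies in one component, so the overlap is $a\ell$ or $\ell b$. Both sides then reduce to $\ell'a$ or to $b\ell'$ respectively. ∎

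### 3.2 Critical branchings and resolutions

Let $G$ be the monoid of matrices generated by a set $\Sigma$ of located gates on $n$ wires, and let $G_S$ be generated by $\Sigma_S$. A *resolution of length $k$ and width $w$* is an exact sequence
$$F_k\to\dots\to F_1\to F_0=\mathbb ZG\to\mathbb Z\to0$$
in which the $F_i$ are free left $\mathbb ZG$-modules with chosen bases, subject to the following condition. Each basis element $e$ has a scope $S$ of size at most $w$, and its boundary is a $\mathbb ZG_S$-linear combination of basis elements with scopes contained in $S$. The generator of $F_0$ has empty scope.

Because circuits are words, an overlap of $j$ rules has no letters other than those of the rules. It therefore involves at most $jw$ wires, which gives:

**Proposition 3.2.** *If $G$ is presented by a convergent local rewriting system of width $w$, then for every $k\ge1$ it has a resolution of length $k$ and width $kw$.*

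*Proof.* See Appendix B. ∎

In length three, coherence is enough, and we can also treat ordinary presentations, in which interchange is an equality. Recall from [17] that $\mathbf G$ has *finite derivation type* if it has a finite presentation with a finite homotopy basis. The latter is a set of pairs of parallel derivations whose identification makes all parallel derivations equal. This property does not depend on the finite presentation.

**Proposition 3.3.** *If $\mathbf G$ has finite derivation type, there are a finite generating set and a number $w$ for which every $G_n$ has a resolution of length $3$ and width $w$.*

*Proof.* Choose words representing the two sides of each relation, which gives a finite Gray presentation. Lift each pair of the homotopy basis to a pair of parallel zigzags, by inserting interchangers. Let $\mathcal K$ be the Gray category of zigzags in which these pairs are identified.

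By Section 1.3, there is at most one zigzag of interchangers between two words in $\mathcal K$. These zigzags are stable under whiskering. Collapsing them to identities is therefore fully faithful on 3-cells, and yields a strict 3-category. Its 2-cells are the words modulo interchange. Its 3-cells are generated by the relations and their inverses, and the pairs of the homotopy basis are identified in it. So its parallel 3-cells are equal, and the same holds in $\mathcal K$.

Thus, for each $n$, the naturality relations and the translates of the chosen pairs form a homotopy basis of the resulting presentation of the monoid $G_n$. (The independence relations are part of the definition of homotopy for monoids.) A presentation with a homotopy basis gives an exact sequence in which $F_1,F_2,F_3$ are free on the letters, the rules and the homotopy basis [11]. The boundary of a basis element is a signed sum of the letters or rules occurring in it, each multiplied by its left context.

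Give letters and rules the scopes of Lemma 3.1. Give a chosen pair the interval on which it is placed. Give a naturality relation the union of the scopes of its rule and its gate. These scopes have bounded size and satisfy the required condition. ∎

### 3.3 A homological obstruction

Let $p$ be a prime dividing $q$. A *test permutation* is a $p$-cycle of $A^n$ if $p$ is odd, and a double transposition if $p=2$. A gate set is *$p$-rich* when $G_n$ contains a test permutation for infinitely many $n$. Put
$$j=\max(2,p-1),\qquad k=2j-1.$$
We detect test permutations by Chern classes of Brauer lifts, a technique due to Quillen [21].

**Proposition 3.4.** *Fix a gate set and a number $w$. For all large $n$, no monoid $G$ generated by located gates on $n$ wires and containing a test permutation has a resolution of length $k$ and width $w$.*

*Proof.* The entries of the gates and of their inverses generate, together with $1/p$, a finitely generated subring of $\mathbb C$. Its quotient by a maximal ideal is a finite field $\mathbb F$ of characteristic different from $p$. For a finite set $S$, put $\Gamma_S=\mathrm{GL}(\mathbb F^{A^S})$, and write $\Gamma_n=\Gamma_{[n]}$. Adding idle wires makes $\Gamma_S$ functorial for injections. Reduction gives a morphism $G\to\Gamma_n$ which sends $G_S$ into $\Gamma_S$. Homology is taken with integer coefficients.

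*Narrow cycles.* Let $N(n)$ be the subcomplex of the bar complex of $\Gamma_n$ spanned by the symbols $[g_1|\cdots|g_i]$ whose entries lie in a common $\Gamma_S$ with $|S|\le w$. In each degree, $N$ is a finitely generated FI-module, that is, a finitely generated functor from finite sets and injections to abelian groups. Submodules of such modules are finitely generated [7, Theorem A]. Applying this to the $k$-cycles, we find $s$, independent of $n$, such that
$$\operatorname{im}\bigl(H_k(N(n))\to H_k(\Gamma_n)\bigr)\subseteq\sum_{|S|\le s}\operatorname{im}\bigl(H_k(\Gamma_S)\to H_k(\Gamma_n)\bigr).\tag{1}$$

Suppose that $G$ has a resolution $F$ as in the statement. We construct a chain map $f$ from $F$ to the bar resolution of $\Gamma_n$, which sends each basis element of scope $S$ into the bar resolution of $\Gamma_S$. This is possible by induction: $f(\partial e)$ is a cycle of that acyclic subcomplex, so we can choose $f(e)$ in it. Extend $F$ to a full resolution, extend $f$, and take coinvariants. We obtain that the image of $H_k(G)\to H_k(\Gamma_n)$ lies in the left-hand side of (1).

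*An invariant.* Fix an embedding $\bar{\mathbb F}^\times\to\mathbb C^\times$. The sum of the images of the eigenvalues of a matrix is the character of a virtual complex representation $V_S$ of $\Gamma_S$ [16]. For a finite group $\Gamma$, there is a natural isomorphism
$$H^{2j}(\Gamma;\mathbb Z)\cong\mathrm{Hom}(H_k(\Gamma),\mathbb Q/\mathbb Z).$$
Let $\theta:H_k(\Gamma_n)\to\mathbb Q/\mathbb Z$ correspond to the $p$-primary part of the Chern class $c_j(V_{[n]})$.

The restriction of $V_{[n]}$ to $\Gamma_S$ is $mV_S$, with $m=q^{n-|S|}$. Its total Chern class is $c(V_S)^m$. So its $j$-th Chern class is a sum of multiples of the binomial coefficients $\binom mi$, for $1\le i\le j$. Their $p$-adic valuations are at least $v_p(m)-v_p(i)$, which tends to infinity with $n$. As $H^{2j}(\Gamma_S;\mathbb Z)$ is killed by $|\Gamma_S|$, the map $\theta$ vanishes on the right-hand side of (1) for large $n$. It then vanishes on the image of $H_k(G)$.

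Now let $\tau\in G$ be a test permutation. Its order $p$ is invertible in $\mathbb F$, so $V_{[n]}$ restricts on $\langle\tau\rangle$ to the complex permutation representation. Write $H^*(\langle\tau\rangle;\mathbb Z)=\mathbb Z[x]/(px)$. The total Chern class of this representation is
$$\prod_{a=1}^{p-1}(1+ax)=1-x^{p-1}\quad(p\text{ odd}),\qquad(1+x)^2=1+x^2\quad(p=2).$$
In both cases $c_j\ne0$. So $\theta$ is nonzero on the image of $H_k(\langle\tau\rangle)$, which is contained in the image of $H_k(G)$. This is a contradiction. ∎

Combining these results, we obtain:

**Theorem 3.5.** *Let $\mathbf G$ be the category of circuits of a $p$-rich gate set.*

1. *For every $w$, there are infinitely many $n$ such that $G_n$ is not presented by a convergent local rewriting system of width $w$.*
2. *$\mathbf G$ has no finite convergent Gray presentation, for any choice of generating gates.*
3. *If $p$ is $2$ or $3$, then $\mathbf G$ does not have finite derivation type.*

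*Proof.* Part (1) follows from Propositions 3.2 and 3.4. Any finite set of gates generating $\mathbf G$ is again $p$-rich, so (2) follows from (1) and Lemma 3.1. For $p\le3$ we have $k=3$, and (3) follows from Propositions 3.3 and 3.4. ∎

## 4 Applications

We now apply the previous results to the usual gate sets. For the negative statements, it is enough to exhibit a test permutation.

### 4.1 Boolean circuits

The gates NOT, CNOT and Toffoli compute all even permutations of $\{0,1\}^m$ [23]. We can thus take $r=3$, $d=5$ and $w=9$.

Let $u_n$ be the following standard circuit [3] for the NOT gate with $n-2$ controls. It acts on wires $x_1,\dots,x_{n-2},t,y$, adds $x_1\cdots x_{n-2}$ to $t$, and restores the spare wire $y$. The circuit $u_4$ is a Toffoli gate. For $n>4$, put $u_n=vava$, where:

- $v$ is the copy of $u_{n-1}$ which adds $x_1\cdots x_{n-3}$ to $y$, with $t$ as its spare wire;
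- $a$ is the Toffoli gate which adds $yx_{n-2}$ to $t$.

The permutation $[\![u_n]\!]$ exchanges exactly two pairs of points. Theorems 2.1 and 2.5 therefore give:

**Theorem 4.1.** *Reversible Boolean circuits over NOT, CNOT and Toffoli have no finite complete theory. For $n\ge10$, the circuits computing a given even permutation form exactly two classes modulo the sound equations of width at most $9$. These classes remain distinct modulo all sound equations of width less than $n$, and the single equation $u_nu_n=1$ identifies them.*

We have not tried to optimize the constant $9$, or to shorten the finite theory of Corollary 2.6.

### 4.2 Conservative circuits

The Fredkin gate swaps two wires when a third has value $1$. It preserves the number of ones, so it is not universal. The obstruction still applies:

**Theorem 4.2.** *Fredkin circuits, with or without swaps, have no finite complete theory.*

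*Proof.* Let $n\ge4$. A cyclic rotation of three wires with one control is a product of two Fredkin gates. Taking a commutator with a Fredkin gate adds a control. We thus obtain the rotation $\rho_{abc}$ of wires $a,b,c$ controlled by all the other wires.

Identify a word with its set of zeros. Then $\rho_{abc}$ rotates the singletons and the pairs contained in $\{a,b,c\}$, and fixes everything else. For a fourth wire $e$, the product $\rho_{abc}\rho_{abe}$ is a double transposition on singletons and a 5-cycle on pairs. Its fifth power is a double transposition, and Theorem 2.1 applies. ∎

### 4.3 Other alphabets

A universal reversible gate set is $p$-rich for every prime $p$ dividing $q$. Taking the swap among the gates, Corollary 2.6 and Theorem 3.5 give:

**Theorem 4.3.** *The monoidal category of circuits of a universal reversible gate set is finitely presented if and only if $q$ is odd. It never has a finite convergent Gray presentation. If $q$ is an odd multiple of $3$, it is finitely presented and has a decidable word problem, but does not have finite derivation type.*

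### 4.4 Quantum circuits

If a gate set on qubits computes the Toffoli gate without ancillas, it computes every $[\![u_n]\!]$, and so it is $2$-rich. This holds for Toffoli–Hadamard and for Clifford+T. Real Clifford+CH circuits also compute double transpositions on $n\ge3$ qubits [8, Lemma 4.7]. Hence:

**Theorem 4.4.** *Toffoli–Hadamard circuits and real Clifford+CH circuits have no complete theory of bounded width. Clifford+T circuits have no finite convergent Gray presentation, and do not have finite derivation type.*

The first statement shows that the equation schema of [8] cannot be replaced by finitely many equations. The second limits the search for normalizing rules mentioned in [5]. It concerns rules valid for all numbers of qubits, and says nothing about a fixed number.

By [17], the failure of finite derivation type also excludes finite convergent systems *modulo* interchange which have finitely many critical branchings, or which are finitely indexed. For odd alphabets and for Clifford+T, we do not exclude arbitrary finite convergent systems modulo interchange.

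## References

[1] M. Amy, N. J. Ross, S. Wesley. A sound and complete equational theory for 3-qubit Toffoli-Hadamard circuits. arXiv:2407.11152, 2024.

[2] D. J. Anick. On the homology of associative algebras. *Trans. Amer. Math. Soc.* 296, 1986.

[3] A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52, 1995.

[4] D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. System Sci.* 38, 1989.

[5] X. Bian, P. Selinger. Generators and relations for 2-qubit Clifford+T operators. arXiv:2204.02217, 2022.

[6] T. Boykett, J. Kari, V. Salo. Finite generating sets for reversible gate sets under general conservation laws. arXiv:1611.01523, 2016.

[7] T. Church, J. S. Ellenberg, B. Farb, R. Nagpal. FI-modules over Noetherian rings. *Geom. Topol.* 18, 2014.

[8] A. Clément. A complete equational theory for real-Clifford+CH quantum circuits. arXiv:2602.06644, 2026.

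[9] A. Clément, N. Delorme, S. Perdrix. Minimal equational theories for quantum circuits. *LICS*, 2024.

[10] J. R. B. Cockett, C. Comfort. The category TOF. arXiv:1804.10360, 2018.

[11] R. Cremanns, F. Otto. Finite derivation type implies the homological finiteness condition FP₃. *J. Symbolic Comput.* 18, 1994.

[12] V. Dotsenko, A. Khoroshkin. Quillen homology for operads via Gröbner bases. *Doc. Math.* 18, 2013.

[13] S. Feng, L. Li. A complete set of transformation rules for reversible circuits. arXiv:2508.17273, 2025.

[14] S. Feng, Z. Xiong, L. Li. On the completeness of transformation rules in reversible logic synthesis. arXiv:2607.19059, 2026.

[15] S. Forest, S. Mimram. Rewriting in Gray categories with applications to coherence. arXiv preprint, 2021.

[16] J. A. Green. The characters of the finite general linear groups. *Trans. Amer. Math. Soc.* 80, 1955.

[17] Y. Guiraud, P. Malbos. Higher-dimensional categories with finite derivation type. *Theory Appl. Categ.* 22, 2009.

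[18] K. Iwama, Y. Kambayashi, S. Yamashita. Transformation rules for designing CNOT-based quantum circuits. *DAC*, 2002.

[19] Y. Kobayashi. Complete rewriting systems and homology of monoid algebras. *J. Pure Appl. Algebra* 65, 1990.

[20] Y. Lafont. Towards an algebraic theory of Boolean circuits. *J. Pure Appl. Algebra* 184, 2003.

[21] D. Quillen. On the cohomology and K-theory of the general linear groups over a finite field. *Ann. of Math.* 96, 1972.

[22] I. Schur. Über die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen. *J. Reine Angew. Math.* 139, 1911.

[23] V. V. Shende, A. K. Prasad, I. L. Markov, J. P. Hayes. Synthesis of reversible logic circuits. *IEEE Trans. Computer-Aided Design* 22, 2003.

[24] C. C. Squier. Word problems and a homological finiteness condition for monoids. *J. Pure Appl. Algebra* 49, 1987.

[25] A. Vershik, M. Vsemirnov. The local stationary presentation of the alternating groups and the normal form. *J. Algebra* 319, 2008.

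## Appendix A. Local presentation of alternating groups

We prove Lemma 2.4 by induction on $N$, the case $N=5$ being a hypothesis. The idea is to rewrite each point towards $N$, and to check that this is compatible with the generators. Let $K'=\langle s_1,\dots,s_{N-3}\rangle$, on which $\pi$ is injective by induction.

For $x<N$, the *step* $t_x=s_{\max(x-1,1)}$ sends $x$ to $x+1$. Define cosets by
$$\nu(N)=K',\qquad\nu(x)=\nu(x+1)\,t_x.$$
A *window* $W$ is a set of five consecutive points, and $K_W$ is generated by the three $s_i$ supported in it. Since $\pi$ is injective on $K_W$, an element of $K_W$ which fixes $\max W$ is a word in the two generators which fix it.

We first show, by descending induction on $x$, that
$$\nu(x)\,s_i=\nu(x)\quad\text{whenever }s_i\text{ fixes }x.\tag{2}$$
This is clear for $x=N$. For $x<N$ there are two cases.

- If $s_i$ and $t_x$ have disjoint supports, they commute and $s_i$ fixes $x+1$. We apply (2) at $x+1$.
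- Otherwise, both supports lie in a window $W$, with $y=\max W>x$. The element $t=t_{y-1}\cdots t_x$ is in $K_W$, and $ts_it^{-1}$ fixes $y$. By (2) at $y$, we have $\nu(y)ts_i=\nu(y)t$, which is (2) at $x$.

Now suppose that $s_i$ sends $x$ to $x'\ne x$. Choose a window $W$ containing $\{i-1,\dots,i+2\}\cap[N]$, and put $y=\max W$. Let $t,t'\in K_W$ be the products of the steps leading from $x$ and from $x'$ to $y$. Then $t's_it^{-1}$ fixes $y$, so (2) gives $\nu(x')s_i=\nu(x)$.

It follows that $\nu(gx)\,g=\nu(x)$ for all $g\in K$ and all $x$. If $\pi(g)=1$, taking $x=N$ gives $g\in K'$, and thus $g=1$. ∎

## Appendix B. Resolutions from overlaps

We prove Proposition 3.2. The construction is of the kind introduced by Anick [2] and Kobayashi [19], in the inclusion–exclusion form of Dotsenko and Khoroshkin [12]. What has to be checked is that it respects scopes. Write $v<u$ when $u$ rewrites to $v$ in at least one step. This order is well founded and compatible with concatenation. By termination, left-hand sides are nonempty.

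*Marked words.* A *redex* of a word is a rule together with an occurrence of its left-hand side. Let $T(u)$ be the exterior algebra over $\mathbb Z$ on the redexes of $u$, and put $T=\bigoplus_uT(u)$. Up to sign, a basis element is a word with a finite set of marked redexes, and its degree is the number of marks.

Concatenation makes $T$ a free graded algebra. Its generators are the nonempty marked words which cannot be cut in two without cutting a marked redex. In degree $0$ these are the letters, and in degree $1$ the rules. A generator with $i\ge1$ marks is covered by them. We define its scope as the union of their scopes, which has at most $iw$ wires.

The generators with scope in $S$ generate the subalgebra $T_S$ associated in the same way with $(\Sigma_S,R_S)$. Let $M_S$ be the monoid presented by this system. Let $\varepsilon:T_S\to\mathbb ZM_S$ send unmarked words to their classes and vanish in positive degrees.

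Let $\partial_0$ be the derivation given by the alternating sum of the ways of removing one mark. For a word $u$ which is reducible by $R_S$, the complex $(T_S(u),\partial_0)$ is the augmented chain complex of a nonempty simplex. It is therefore acyclic.

*The differential.* We construct a derivation $\partial$ of degree $-1$ such that:

- $\partial$ preserves every $T_S$;
- $\partial^2=0$ and $\varepsilon\partial=0$;
- on $T(u)$, the difference $\partial-\partial_0$ only involves words smaller than $u$.

On a rule $\ell\to\ell'$, its value is $\ell-\ell'$. Suppose that $\partial$ has been defined up to degree $i\ge1$.

**Claim.** *Let $x\in T_S$ have degree $i-1$, with $\partial x=0$ if $i>1$ and $\varepsilon x=0$ if $i=1$. Then $x=\partial y$ for some $y\in T_S$, each of whose words is at most some word of $x$.*

Suppose that $x$ involves a word reducible by $R_S$. Choose a maximal such word $v$, and let $x_v$ be the corresponding component. We have $\partial_0x_v=0$. This is trivial in degree $0$. In positive degree, all the words of $x$ are reducible, so $\partial_0x_v$ is the component of $\partial x$ at $v$.

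Hence $x_v=\partial_0y_v$ for some $y_v\in T_S(v)$. Subtracting $\partial y_v$ from $x$ removes $v$ and introduces only smaller words. This process stops, because the multiset extension of $<$ is well founded. What remains is a combination of irreducible words in the kernel of $\varepsilon$. It is zero, since $R_S$ is confluent. This proves the claim.

Now let $e$ be a generator of degree $i+1$, with word $u$ and scope $S$. The element $x=\partial\partial_0e$ satisfies the hypothesis of the claim. Its words are smaller than $u$, since $\partial_0^2=0$. Take $y\in T_S$ as in the claim and put $\partial e=\partial_0e-y$. The three conditions are preserved, which completes the induction.

*The resolution.* For $S=[n]$, the claim shows that $\varepsilon:T\to\mathbb ZG$ is a quasi-isomorphism. Let $I$ be the kernel of the augmentation $T\to\mathbb Z$ which sends each letter to $1$. As a graded left $T$-module, $I$ is free on the elements $a-1$, for letters $a$, and on the generators of positive degree.

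The cone of $I\to T$ is thus a nonnegatively graded differential $T$-module, free as a graded module and quasi-isomorphic to $\mathbb Z$. Tensoring with such a module preserves quasi-isomorphisms. Applying $\mathbb ZG\otimes_T-$ to it therefore gives a free resolution of $\mathbb Z$ over $\mathbb ZG$. Its basis in degree $i+1$ consists of the generators of $T$ of degree $i$.

Since $\partial$ preserves $T_S$, the boundary of a generator with scope $S$ is a $\mathbb ZG_S$-linear combination of generators with scopes in $S$. Up to degree $k$, all scopes have at most $kw$ wires. ∎
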